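\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vt}{\mathbf{t}}
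\newcommand{\st}{\mathrm{st}}
\newcommand{\stab}{\operatorname{Stab}^{\dagger}}
\newcommand{\aut}{\operatorname{Aut}^{\dagger}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\bigcone}{Big}
\DeclareMathOperator{\mov}{Mov}
\DeclareMathOperator{\amp}{Amp}
\DeclareMathOperator{\pos}{Pos}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bmm}{Bayer--Macr\`{i} }

\begin{document}

\title[Birational Models of Moduli Spaces of O'Grady Type]
{Birational Models of Moduli Spaces of O'Grady Type without a
Classification of Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meachan and Zhang proved that the \bmm map sends the stability manifold of a
K3 surface onto the cone of big movable divisors of a singular moduli space of
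O'Grady type, and each chamber onto the ample cone of a birational model. We
give a short proof which does not classify walls. Every chamber meets a slice
of the stability manifold on which the stable factors of a semistable object
have positive integer degrees adding up to four. On this slice, the additivity
of Mukai's two-form and one inequality in the Mukai lattice show that no
divisor is destabilised.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix a projective K3 surface $X$ over $\bC$. A Mukai vector $\vv$ is of
\emph{O'Grady type} if $\vv=2\vv_p$ with $\vv_p^2=2$. Among the non-primitive
vectors of positive square, these are the ones whose moduli spaces of sheaves,
for a generic polarisation, have symplectic resolutions
\cite{OG99,LS06,KLS06}.

Bridgeland's manifold $\stab(X)$ of stability conditions \cite{Bri08} is
divided into chambers, each with its own moduli space $M_\sigma(\vv)$. Bayer
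and Macr\`i attached to $\sigma$ a divisor class $\ell_\sigma$ on this space
\cite{BM14b}. For primitive vectors they went on to show that these classes
sweep out the ample cones of all minimal models \cite{BM14a}. Meachan and Zhang
\cite{MZ16} obtained the same picture for vectors of O'Grady type.

Both proofs proceed one wall at a time. Walls are classified through rank two
lattices, and a birational map is built for each type. Totally semistable walls
require chains of spherical twists, and isotropic walls require Uhlenbeck
spaces on twisted K3 surfaces. In the singular case \cite{MZ16} takes over this
analysis from \cite[Sections 5--9]{BM14a}, follows the singular strata across
each wall, and computes the N\'eron--Severi groups by deforming twisted K3
surfaces. Bottini \cite{Bot21} bypassed the general classification when
determining the deformation type of the smooth moduli spaces, but we know of no
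earlier proof of the theorem of Meachan and Zhang which does so.

\subsection{Summary of main results}

We give a direct proof of the main theorem of \cite{MZ16}, which is
Theorem 7.6 there.

\begin{theorem*}[\ref{thm:main}]
Suppose that $\vv$ is of O'Grady type and that $\sigma\in\stab(X)$ is generic,
with chamber $\cC$.
\begin{enumerate}
\item The local \bmm maps glue to a continuous map
$\ell:\stab(X)\to\ns(M_\sigma(\vv))_\bR$ which does not depend on $\sigma$.
For generic $\tau$, the birational model attached to $\ell(\tau)$ is
$M_\tau(\vv)$.
\item We have $\ell(\cC)=\amp(M_\sigma(\vv))$.
\item We have
$\ell(\stab(X))=\bigcone(M_\sigma(\vv))\cap\mov(M_\sigma(\vv))$. Any
$K$-trivial $\bQ$-factorial projective variety isomorphic to $M_\sigma(\vv)$
in codimension one is $M_\tau(\vv)$ for some generic $\tau$.
\end{enumerate}
\end{theorem*}

The N\'eron--Severi groups for different chambers are identified by the next
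result. It recovers \cite[Theorem 5.4]{MZ16} and shows that the
anti-autoequivalences allowed there are unnecessary.

\begin{theorem*}[\ref{thm:birational}]
Any two generic moduli spaces $M_\sigma(\vv)$ and $M_\tau(\vv)$ are isomorphic
in codimension one, by a map induced by an autoequivalence of $\cD(X)$.
\end{theorem*}

Two observations replace the classification of walls.

The first is that every chamber meets the slice of stability conditions with
central charge $(-\vv/8+iy,-)$, where $y\in\vv^\perp_\bR$. Indeed, when the
imaginary part $y$ is very general, the real part can be moved to $-\vv/8$
along a straight line without meeting a wall. Autoequivalences permute the
connected components of the slice transitively, so it is enough to study one
component.

The second is that a subvariety of codimension $c$ in the stable locus
contains an object $E$ such that the factors $E_i$ of \emph{any} filtration of
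$E$ satisfy
\[
\sum\ext^1(E_i,E_i)\geq 10-2c .
\]
This holds because Mukai's two-form is additive in exact triangles. On the
slice, the same sum over the stable factors of a strictly semistable object is
less than $8$, unless the factors have class $\vv_p$. Hence no divisor is
destabilised along a component of the slice.

Several ingredients have earlier sources. The central charges
$-\vv/\vv^2+iy$ appear in \cite[Section 10]{BM14a}, where they are used after
the classification to prove surjectivity. That section also expresses $\ell$
through a Weyl group, building on Markman \cite{Mar11}; we take that expression
as the definition. For abelian surfaces, Yoshioka \cite{Yos12} relates the
chambers to the positive cone of $\vv^\perp$. The estimate above is a variant
of Mumford's argument for zero-cycles \cite{Mum68}, applied to the form of
\cite{Muk84} as described in \cite[Chapter 10]{HL10}. Crawley-Boevey
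\cite{CB03} has a bound of the same shape for quivers. The boundaries of the
cones are detected by determinantal divisors, which are classical, and by lines
of extensions, as in \cite[Section 9]{BM14a}.

No result of \cite{MZ16} and no wall-crossing result of \cite{BM14a} enters the
proof. The classification of walls and the integral Hodge isometry of
\cite{MZ16} are separate theorems, which we neither need nor reprove.

\subsection{Outline of the paper}

Section \ref{sec:moduli} states the foundational results that we use.
Section \ref{sec:slice} constructs the slice. Section \ref{sec:results} states
three propositions about stability along its components and deduces
Theorem \ref{thm:birational}. They are proved in Section \ref{sec:proofs}, and
the main theorem follows in Section \ref{sec:global}.

\section{Moduli Spaces of O'Grady Type}\label{sec:moduli}

This section fixes notation and recalls known results. We write
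$\Lambda=H^*_{\mathrm{alg}}(X,\bZ)$ for the algebraic Mukai lattice. It is even
of signature $(2,\rho(X))$, and $(\vv(E),\vv(F))=-\chi(E,F)$ for $E,F$ in the
bounded derived category $\cD(X)$. Throughout, $\vv=2\vv_p$ with $\vv_p^2=2$.
Thus $\vv^2=8$, and $\vv^\perp\subset\Lambda$ has signature $(1,\rho(X))$.

Cones of divisors are taken in $\ns(-)_\bR$. A class is \emph{effective} if it
is represented by an effective $\bR$-divisor. The cone $\mov$ is generated by
the linear systems without fixed components. The proof will show that the main
theorem also holds with $\mov$ replaced by its closure.

\subsection{Stability conditions}

The central charge of $\sigma\in\stab(X)$ is written
$Z_\sigma=(\Omega_\sigma,-)$ with $\Omega_\sigma\in\Lambda_\bC$. The set of
vectors in $\Lambda_\bC$ whose real and imaginary parts span a positive
definite plane has two components, exchanged by conjugation. Let $\cP^+$ be the
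one containing $\exp(iH)$ for $H$ ample. Let $\cP_0^+\subset\cP^+$ consist of
the vectors orthogonal to no class of square $-2$. Let $\aut$ be the group of
autoequivalences of $\cD(X)$ preserving $\stab(X)$, and write $\Phi^H$ for the
action of $\Phi$ on $H^*(X,\bZ)$.

\begin{theorem}[{\cite[Theorem 1.1]{Bri08}, \cite[Proposition 7.9]{Har12}}]
\label{thm:cover}
The map $\sigma\mapsto\Omega_\sigma$ is a Galois covering
$\stab(X)\to\cP_0^+$ with group $\{\Phi\in\aut:\Phi^H=\mathrm{id}\}$. Every
Hodge isometry of $H^*(X,\bZ)$ preserving $\cP^+$ equals $\Phi^H$ for some
$\Phi\in\aut$.
\end{theorem}

For a fixed object, stability is an open condition on $\sigma$ and
semistability is a closed one \cite[Section 9]{Bri08}. For fixed $\sigma$, both
are open in families \cite{Tod08}. A stable object $E$ of class $\va$ has
$\ext^1(E,E)=\va^2+2$, so $\va^2\geq-2$. Every class of square $-2$ is the
class of a $\sigma$-semistable object. This is
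\cite[Corollary 6.9]{BM14b} when $\sigma$ is generic for that class, and it
follows for all $\sigma$ by closedness.

The set of semistable objects of class $\vv$ is locally constant in $\sigma$
precisely on the complement of a locally finite union of walls
\cite[Proposition 2.3]{BM14b}. The points of this complement are called
\emph{generic}, and its components are the \emph{chambers}. Every stability
condition lies in the closure of a chamber. The next two lemmas are standard;
compare \cite[Section 9]{Bri08}. The \emph{stable factors} of an object are the
Jordan--H\"older factors of its Harder--Narasimhan factors.

\begin{lemma}\label{lem:near}
Given $\sigma_0$ and $\va\in\Lambda$, the following holds for all $\tau$ near
$\sigma_0$. If $E$ has class $\va$ and is semistable for $\sigma_0$ or for
$\tau$, then $E$ and all its $\tau$-stable factors are $\sigma_0$-semistable
of the same phase.
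\end{lemma}

\begin{proof}
Let $\tau$ be within distance $\epsilon<1/8$ of $\sigma_0$. Consider the
Harder--Narasimhan factors, for $\sigma_0$, of the $\tau$-stable factors of
$E$. Their phases lie in an interval of length $4\epsilon$, and their central
charges add up to $Z_{\sigma_0}(\va)$. So these central charges have absolute
value at most $|Z_{\sigma_0}(\va)|$. By the support property, the classes lie
in a finite set independent of $E$ and $\tau$. For small $\epsilon$ the phases
therefore coincide.
\end{proof}

\begin{lemma}\label{lem:generic}
A stability condition $\sigma$ is generic if and only if all stable factors of
$\sigma$-semistable objects of class $\vv$ have class $\vv$ or $\vv_p$.
\end{lemma}

\begin{proof}
If $\sigma$ is generic, the direct sum of the factors stays semistable near
$\sigma$. Their central charges stay aligned, so their classes are positive
multiples of $\vv_p$. Conversely, suppose that the condition holds, and let
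$\tau$ and $E$ be as in Lemma \ref{lem:near} for $\sigma$ and $\vv$. Then $E$
is $\sigma$-semistable and its $\tau$-stable factors have class $\vv$ or
$\vv_p$. These factors have equal $\tau$-phases, so $E$ is semistable for both
$\sigma$ and $\tau$.
\end{proof}

\subsection{Moduli spaces and Mukai morphisms}

Let $\sigma$ be generic. Semistable objects of class $\vv$, up to
S-equivalence and even shifts, are parametrised by a normal irreducible
$\bQ$-factorial projective variety $M_\sigma(\vv)$, which is a GIT quotient
\cite[Theorem 1.3 and Section 7]{BM14b}. It has dimension $10$, while
$M_\sigma(\vv_p)$ is an irreducible fourfold (\cite{Yos01,Tod08}; see
\cite[Theorem 2.15]{BM14a}). By Lemma \ref{lem:generic}, the complement of the
stable locus $M^{\st}_\sigma(\vv)$ thus has codimension two. The stable locus
is smooth with tangent spaces $\Ext^1(E,E)$ \cite{Ina11}. It carries a
quasi-universal family and, \'etale locally, a universal one.

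The \emph{Mukai morphism}
$\theta_\sigma:\vv^\perp_\bR\to\ns(M_\sigma(\vv))_\bR$ is the linear map given
by determinant line bundles. For a family $\cE$ of semistable objects over $B$,
with classifying map $f$, and for $A\in\cD(X)$ with $\vv(A)\in\vv^\perp$, it
satisfies
\begin{equation}\label{eq:theta}
f^*\theta_\sigma(\vv(A))=-c_1\bigl(\RHom_B(A,\cE)\bigr).
\end{equation}
Here $\RHom_B(A,\cE)$ is the perfect complex on $B$ with fibres
$\RHom(A,\cE_b)$. Its determinant descends to the GIT quotient because
$\vv(A)$ is orthogonal to all stable factors; see \cite[Section 8.1]{HL10}.
The map $\theta_\sigma$ depends only on the chamber of $\sigma$. It can be
computed from a quasi-universal family over any open subset of
$M_\sigma^{\st}(\vv)$ whose complement has codimension at least two.

For any $\sigma\in\stab(X)$ we have $Z_\sigma(\vv)\neq0$, since $\vv^2>0$. Put
\[
w_\sigma=\im\bigl(-\Omega_\sigma/Z_\sigma(\vv)\bigr)\in\vv^\perp_\bR .
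\]
Then $w_\sigma^2>0$, and $w:\stab(X)\to\vv_\bR^\perp$ is continuous and open.
The \emph{local \bmm map} of a chamber is
$\sigma\mapsto\ell_\sigma=\theta_\sigma(w_\sigma)$. The class $\ell_\sigma$ is
nef \cite[Theorems 1.1 and 1.3, Proposition 4.4]{BM14b}.

\subsection{The Gieseker model}

Results on hyperk\"ahler manifolds are needed for one chamber only.

\begin{proposition}\label{prop:gieseker}
There is a generic $\sigma$ such that $M=M_\sigma(\vv)$ has the following
properties.
\begin{itemize}
\item[(a)] The map $\theta_\sigma$ is bijective.
\item[(b)] $M$ has trivial canonical class and canonical singularities.
\item[(c)] $\theta_\sigma(y)$ is big for all $y$ in the component of
$\{y^2>0\}$ containing $w_\sigma$.
\item[(d)] If $\theta_\sigma(y)\in\overline{\mov}(M)$ and $\theta_\sigma(e)$
is effective, then $(y,e)\geq0$.
\end{itemize}
\end{proposition}

\begin{proof}
Using $-\mathrm{id}$, twists by line bundles and the reflection in $(1,0,1)$,
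all of which lift to $\aut$, we may assume that $\vv$ has positive rank. Then
the Gieseker space $M$ for a $\vv$-generic polarisation is $M_\sigma(\vv)$ for
a generic $\sigma$; see \cite[Section 14]{Bri08} and \cite[Section 6]{Tod08}.
By \cite{LS06} and \cite[Theorems 1.6 and 1.7]{PR13}, it has a symplectic
resolution $\pi:\widetilde M\to M$ by a projective irreducible symplectic
manifold, $\theta_\sigma$ is bijective, and $\pi^*\theta_\sigma$ takes the
Mukai pairing to the Beauville--Bogomolov form $q$. This gives (a) and (b).
Property (c) holds because $\ell_\sigma$ is nef and classes in the positive
cone of $\widetilde M$ are big \cite[Corollary 3.10 and Erratum]{Huy99}.

For (d), note that $\pi$-exceptional divisors $F$ are $q$-orthogonal to
$\pi^*\ns(M)$. Indeed, for $h$ ample, Fujiki's relation makes $q(\pi^*h,F)$ a
multiple of $(\pi^*h)^9\cdot F=0$. Now let $N$ be a prime divisor on $M$ with
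strict transform $\widetilde N$, and let $L$ be a general member of a system
without fixed components. Then
$q(\pi^*L,\pi^*N)=q(\pi^*L,\widetilde N)\geq0$, since distinct prime divisors
on $\widetilde M$ pair non-negatively \cite[Proposition 4.2]{Bou04}.
\end{proof}

\section{A Slice of the Stability Manifold}\label{sec:slice}

In this section we show that, up to autoequivalences, all chambers meet one
convex family of stability conditions. Let
\[
\pos=\{y\in\vv_\bR^\perp:-\vv/8+iy\in\cP^+\},
\]
which is one of the two components of $\{y^2>0\}$. We call $y\in\pos$
\emph{very general} if $y^\perp\cap\Lambda=\bZ\vv_p$. This excludes countably
many hyperplanes.

A \emph{root} is a class $\vs\in\vv^\perp$ with $\vs^2=-2$. The reflections in
the roots generate a group $W$ of Hodge isometries which fix $\vv$ and preserve
$\pos$, hence $\cP^+$. We use the basic facts on hyperbolic reflection groups
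\cite[Chapter 5]{VS93}. The hyperplanes $\vs^\perp$ are locally finite in
$\pos$. They cut it into open convex \emph{Weyl chambers}, which $W$ permutes
simply transitively. The closure $\overline D$ in $\pos$ of a Weyl chamber $D$
is cut out by the half-spaces of its facets, and meets each $W$-orbit exactly
once.

\begin{definition}
The \emph{slice} is the set of $\sigma\in\stab(X)$ with
$\Omega_\sigma=-\vv/8+iy$ for some $y\in\pos$. A \emph{sheet} is a connected
component of the slice. The \emph{degree} of $\va\in\Lambda$ is
$\deg\va=(\va,\vv_p)$.
\end{definition}

Thus $\deg\vv=4$, and on the slice we have $w_\sigma=y$ and
\begin{equation}\label{eq:charge}
Z_\sigma(\va)=-\tfrac14\deg\va+i\,(w_\sigma,\va).
\end{equation}
Let $G=\{\Phi\in\aut:\Phi^H\in W\}$.

\begin{proposition}\label{prop:slice}
\leavevmode
\begin{enumerate}
\item The map $w$ takes each sheet homeomorphically onto a Weyl chamber, and
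$G$ permutes the sheets transitively.
\item The image of $w:\stab(X)\to\vv^\perp_\bR$ is $\pos$.
\item If $w_\sigma$ is very general, then $\sigma$ is generic and its chamber
contains a point $\sigma'$ of the slice with $w_{\sigma'}=w_\sigma$. In
particular, every chamber meets a sheet.
\end{enumerate}
\end{proposition}

\begin{proof}
For $y\in\pos$, the vector $-\vv/8+iy$ lies in $\cP_0^+$ exactly when $y$ is
orthogonal to no root. Weyl chambers are simply connected and permuted
transitively by $W$, so (1) follows from Theorem \ref{thm:cover}.

For $y\in\vv_\bR^\perp$ with $y^2>0$, put
\[
K_y=\{x\in\Lambda_\bR:(x,\vv)=1,\ \text{$x$ and $y$ span a positive definite
plane}\}.
\]
The space $y^\perp\subset\Lambda_\bR$ has signature $(1,\rho(X))$ and contains
$\vv$. Given $(x,\vv)=1$, the second condition says that the projection of $x$
to $y^\perp$ lies in the half of the positive cone containing $\vv$. So $K_y$
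is convex, and it contains $\vv/8$. Hence, for $x\in K_y$, we have
$-x+iy\in\cP^+$ if and only if $y\in\pos$.

The action of $\bC$ on $\stab(X)$ changes neither $w$ nor the semistable
objects. It brings any $\Omega_\sigma$ to the form $-x+iy$ with $y=w_\sigma$
and $x\in K_y$. Thus $w_\sigma\in\pos$. Conversely, for $y\in\pos$ and
$x\in K_y$ outside countably many hyperplanes, $-x+iy$ lies in $\cP_0^+$. This
proves (2).

If $y=w_\sigma$ is very general, it is orthogonal to no class of square $-2$.
So the segment from $-x+iy$ to $-\vv/8+iy$ lies in $\cP^+_0$, and it lifts to a
path from $\sigma$ to a point $\sigma'$ of the slice. Along this path the
stable factors of a semistable object of class $\vv$ have real central charge,
so their classes lie in $y^\perp\cap\Lambda=\bZ\vv_p$. By
Lemma \ref{lem:generic} the whole path is generic. Finally, since $w$ is open,
every chamber contains a point with $w_\sigma$ very general.
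\end{proof}

\section{Stability along a Sheet: Results}\label{sec:results}

We now state the three facts about sheets on which the main theorem rests, and
draw the first consequences. Let $\Sigma$ be a sheet lying over the Weyl
chamber $D$.

\begin{proposition}\label{prop:small}
Let $\sigma,\tau\in\Sigma$ be generic. The objects stable for both form an open
subset of $M_\sigma(\vv)$ and of $M_\tau(\vv)$, whose complement has
codimension at least two in each. The resulting birational map takes
$\theta_\sigma$ to $\theta_\tau$.
\end{proposition}

\begin{proposition}\label{prop:divisor}
Let $\sigma\in\Sigma$ be generic, and let $\vs$ be a root defining a facet of
$D$. Then $\theta_\sigma(\vs)$ or $\theta_\sigma(-\vs)$ is effective.
\end{proposition}

\begin{proposition}\label{prop:curve}
Let $\sigma$ be generic, and let $\sigma_0\in\Sigma$ be a non-generic point in
the closure of its chamber. Then $\theta_\sigma(w_{\sigma_0})$ is not ample.
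\end{proposition}

The first of these already compares any two chambers.

\begin{theorem}\label{thm:birational}
For generic $\sigma,\tau\in\stab(X)$, some $\Phi\in G$ induces a birational map
$\Phi_*:M_\tau(\vv)\dashrightarrow M_\sigma(\vv)$ which is an isomorphism in
codimension one and satisfies
$\Phi_*\circ\theta_\tau=\theta_\sigma\circ\Phi^H$. One may take any $\Phi\in G$
sending a sheet that meets the chamber of $\tau$ to a sheet that meets the
chamber of $\sigma$.
\end{theorem}

\begin{proof}
Such sheets and such a $\Phi$ exist by Proposition \ref{prop:slice}. Move
$\sigma$ and $\tau$ within their chambers onto these sheets. Then $\Phi$ gives
an isomorphism $M_\tau(\vv)\cong M_{\Phi(\tau)}(\vv)$, which takes
$\theta_\tau$ to $\theta_{\Phi(\tau)}\circ\Phi^H$ by \eqref{eq:theta}. Now
apply Proposition \ref{prop:small} to $\Phi(\tau)$ and $\sigma$.
\end{proof}

\begin{corollary}\label{cor:all}
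Properties \textup{(a)--(d)} of Proposition \ref{prop:gieseker} hold for every
generic $\sigma$, and $\ell_\sigma$ is ample.
\end{corollary}

\begin{proof}
An isomorphism in codimension one between $\bQ$-factorial projective varieties
identifies their spaces $\ns_\bR$ and their effective, big and movable cones.
The isometry $\Phi^H$ preserves $\pos$, which contains every $w_\sigma$. This
gives (a), (c) and (d). A generator of the canonical sheaf on one side is a
generator on the other, and its divisor on a common resolution computes the
discrepancies of both. This gives (b). Finally, $\theta_\sigma\circ w$ maps the
chamber of $\sigma$ onto an open set of nef classes, and these are ample by
Kleiman's theorem.
\end{proof}

\section{Stability along a Sheet: Proofs}\label{sec:proofs}

We first bound the sum $\sum\ext^1(E_i,E_i)$ over the factors of an object,
from below and from above. The three propositions are then proved in turn.

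\subsection{Two estimates}

A \emph{filtration} of $E\in\cD(X)$ is a chain of morphisms
$0=F_0\to\dots\to F_n\cong E$. Its \emph{factors} are the cones $E_i$ of
$F_{i-1}\to F_i$.

\begin{lemma}\label{lem:lower}
Let $\sigma$ be generic and let $Y\subset M_\sigma^{\st}(\vv)$ be an
irreducible subvariety of codimension $c\geq0$. There is an $E\in Y$ such that
the factors of every filtration of $E$ satisfy
$\sum\ext^1(E_i,E_i)\geq10-2c$.
\end{lemma}

\begin{proof}
Let $B$ be a smooth affine variety and $\cF$ a perfect complex on $B\times X$.
Let $\omega_\cF$ be the component of
$\mathrm{ch}_2(\cF)\in H^2(B\times X,\Omega^2_{B\times X})$ in
\[
H^0(B,\Omega^2_B)\otimes H^2(X,\cO_X)\cong H^0(B,\Omega_B^2).
\]
This two-form is additive in exact triangles. Up to a universal non-zero
constant, its value at $b\in B$ is the pullback of the pairing
$(\alpha,\beta)\mapsto\tr(\alpha\circ\beta)$ on $\Ext^1(\cF_b,\cF_b)$ along the
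Kodaira--Spencer map \cite[Sections 10.1 and 10.3]{HL10}. In particular its
rank at $b$ is at most $\ext^1(\cF_b,\cF_b)$. The pairing itself is
non-degenerate by Serre duality.

Take $B$ \'etale over the smooth locus of $Y$, with a universal family $\cE$.
The data $X$, $B$, $\cE$ are defined over a countable algebraically closed
field $k\subset\bC$, say $B=\Spec(R_0\otimes_k\bC)$. Choose a $k$-embedding
$R_0\subset\bC$. It defines a point $b\in B$, and we put $E=\cE_b$.

A filtration of $E$ involves finitely many perfect complexes and morphisms. It
is therefore defined over a finitely generated $R_0$-subalgebra $R\subset\bC$.
After inverting an element, $R$ is smooth over $R_0$. So
$B'=\Spec(R\otimes_k\bC)$ is smooth over $B$, and the inclusion $R\subset\bC$
gives a point $b'\in B'$ over $b$. The pullback $\cE'$ of $\cE$ has a
filtration whose factors $\cE_i$ restrict to $E_i$ at $b'$. Hence
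$\omega_{\cE'}=\sum\omega_{\cE_i}$ has rank at most $\sum\ext^1(E_i,E_i)$ at
$b'$.

On the other hand, the Kodaira--Spencer map of $\cE'$ at $b'$ has image
$T_EY$. This subspace has codimension $c$ in the ten-dimensional symplectic
space $\Ext^1(E,E)$, so the rank is at least $10-2c$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $y\in\pos$, and let $\va\in y^\perp\cap\Lambda$ be different from $0$ and
$\vv$, with $0\leq\deg\va\leq4$. Then
\[
\va^2+2\leq2\deg\va .
\]
If $y$ is orthogonal to no root, equality holds only for $\va=\vv_p$.
\end{lemma}

\begin{proof}
Put $d=\deg\va$ and $\vb=2\va-d\vv_p$. Then $\vb$ lies in the negative definite
space $\{\vv,y\}^\perp$, and $\vb^2=4\va^2-2d^2$. If the inequality fails, then
$\va^2\geq2d$ by parity, so $\vb^2\geq2d(4-d)\geq0$. This forces $\vb=0$ and
$d\in\{0,4\}$, that is, $\va\in\{0,\vv\}$.

If equality holds, then $\vb^2=-2(d-2)^2$. For $d=2$ this gives $\va=\vv_p$.
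Otherwise there is a root orthogonal to $y$, namely $\vb$ for $d=1,3$ and
$\vb/2$ for $d=0,4$.
\end{proof}

\subsection{No divisor is destabilised}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $Y\subset M^{\st}_\sigma(\vv)$ be a prime divisor, and take $E\in Y$ as in
Lemma \ref{lem:lower}. We claim that $E$ is stable on all of $\Sigma$. The
locus in $\Sigma$ where it is stable is open and non-empty. Suppose that this
locus has a boundary point $\sigma_0\in\Sigma$. Then $E$ is
$\sigma_0$-semistable with stable factors $E_1,\dots,E_n$, where $n\geq2$. By
\eqref{eq:charge}, their classes $\va_i$ are orthogonal to $w_{\sigma_0}\in D$
and have positive degrees with sum $4$. The two lemmas give
\[
8\leq\sum(\va_i^2+2)\leq2\sum\deg\va_i=8 ,
\]
so every $\va_i$ equals $\vv_p$. But then the $E_i$ remain stable of equal
phase near $\sigma_0$, and $E$ is strictly semistable there. This contradicts
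the choice of $\sigma_0$ and proves the claim.

The objects stable for both $\sigma$ and $\tau$ form a common open subset $U$
of the two moduli spaces, because stability is open in families. By the claim,
$U$ meets every prime divisor of $M_\sigma(\vv)$, and by symmetry every prime
divisor of $M_\tau(\vv)$. Both Mukai morphisms are computed by the same
quasi-universal family over $U$.
\end{proof}

\begin{remark}
Although we do not need it, these maps preserve the singular strata in the
sense of \cite[Definition 2.4]{MZ16}. Lemma \ref{lem:lower} holds for
$M_\sigma(\vv_p)$ with $4$ in place of $10$. Taking $c=0$, the argument above
shows that the objects in a dense open subset $U_p\subset M_\sigma(\vv_p)$ are
$\tau$-stable. The points of the GIT quotient $M_\sigma(\vv)$ all of whose
representatives are $\tau$-semistable form an open set on which the map is
regular. It contains $F_1\oplus F_2$ for all $F_1,F_2\in U_p$, and these points
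are sent to themselves.
\end{remark}

\subsection{Divisors from facets}

\begin{proof}[Proof of Proposition \ref{prop:divisor}]
The slice has no points over the facet, so we perturb the real part of the
central charge. Choose $y\in\pos$ on the facet with
$y^\perp\cap\Lambda\subset\bQ\vv+\bQ\vs$. Put $x=\vv/8-\epsilon\vs$, where
$0<\epsilon<1/12$ is irrational. Then $x^2>0$ and $(x,y)=0$, so $x\in K_y$. A
class $\va\in y^\perp\cap\Lambda$ of degree $d$ has the form
$\frac d2\vv_p+\beta\vs$ with $\beta\in\bQ$, and
\[
(x,\va)=d/4+2\epsilon\beta,\qquad \va^2=d^2/2-2\beta^2 .
\]
In particular $(x,\va)\neq0$ for $\va\neq0$. So $-x+iy$ lies in $\cP_0^+$ and
equals $\Omega_{\sigma_0}$ for some $\sigma_0$.

Suppose that $\va$ is the class of a $\sigma_0$-stable object of phase $1$.
Then $(x,\va)>0$, and $\va^2\geq-2$ gives $|\beta|\leq|d|/2+1$. If $d\leq-1$,
we would get $(x,\va)\leq|d|(3\epsilon-1/4)<0$. Hence $d\geq0$, and $d=0$ only
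for $\va=\vs$. Let $S$ be a $\sigma_0$-semistable object of class $\vs$ and
phase $1$. All its stable factors have degree zero, hence class $\vs$, so $S$
is stable.

Choose $\tau$ near $\sigma_0$ with $w_\tau\in D$ very general. Then $S$ is
$\tau$-stable. By Lemma \ref{lem:near}, the objects of $M_\tau(\vv)$ are
$\sigma_0$-semistable, and we take them of $\sigma_0$-phase $1$. By
Proposition \ref{prop:slice}(3), the chamber of $\tau$ meets a sheet over $D$.
After applying a covering transformation to $\sigma_0$, $\tau$ and $S$, this
sheet is $\Sigma$. By Proposition \ref{prop:small} it now suffices to prove the
statement for $\theta_\tau$.

For $E\in M_\tau^{\st}(\vv)$ we have $\chi(S,E)=0$, and $\Ext^i(S,E)=0$ unless
$0\leq i\leq2$. The $\tau$-phases of $S$ and $E$ differ, because
$(w_\tau,\vs)\neq0$. So either $\Hom(S,E)=0$ for all $E$, or
$\Ext^2(S,E)=\Hom(E,S)^*=0$ for all $E$. Let $\cE$ be a quasi-universal family
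over $B=M_\tau^{\st}(\vv)$. Then $\RHom_B(S,\cE)$ is locally a two-term complex
of vector bundles of equal rank. By \eqref{eq:theta}, the determinant of its
differential is a global section of a line bundle whose class is a non-zero
multiple of $\theta_\tau(\vs)$. This section is non-zero at $E$ if
$\RHom(S,E)=0$.

Take $E$ as in Lemma \ref{lem:lower} with $c=0$. If $E$ were strictly
$\sigma_0$-semistable, its stable factors would have non-negative degrees with
sum $4$, and Lemma \ref{lem:upper} would give $10\leq8$. So $E$ and $S$ are
non-isomorphic $\sigma_0$-stable objects of the same phase. Hence $\Hom(S,E)$
and $\Ext^2(S,E)$ both vanish, and so does $\RHom(S,E)$. The section is
therefore non-zero, and the closure of its divisor in $M_\tau(\vv)$ proves the
proposition.
\end{proof}

\subsection{Curves from non-generic points}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Put $y=w_{\sigma_0}\in D$. We first find $\sigma_0$-stable objects $S$ and $T$
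of phase $1$ whose classes satisfy
\[
\vs,\vt\notin\bQ\vv,\qquad(\vs,\vt)\geq3,\qquad
m(\vs+\vt)=\vv\ \text{ with } m\in\{1,2\}.
\]
By Lemma \ref{lem:generic}, some $\sigma_0$-semistable object of class $\vv$
and phase $1$ has a stable factor whose class is neither $\vv$ nor $\vv_p$. The
degrees of its factors are positive with sum $4$.

If a factor $S$ has degree $1$, then $\vs^2=-2$ by Lemma \ref{lem:upper}. The
class $\vt=\vv_p-\vs$ lies in $y^\perp$, has degree $1$ and square $-2$, and
$(\vs,\vt)=3$. Let $T$ be a semistable object of class $\vt$ and phase $1$. It
is stable because its degree is $1$. If no factor has degree $1$, there are two
factors $S$ and $T$, both of degree $2$ and neither of class $\vv_p$. Then
$\vs^2\leq0$ by Lemma \ref{lem:upper}, and $(\vs,\vt)=4-\vs^2\geq4$.

Choose $\tau$ in the chamber of $\sigma$, near $\sigma_0$, with
$(w_\tau,\vs)\neq0$. After exchanging $S$ and $T$ if necessary, $S$ has smaller
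$\tau$-phase than $T$. Consider a non-split extension $S\to F\to T$. In the
abelian category of $\sigma_0$-semistable objects of phase $1$, the only proper
non-zero subobject of $F$ is $S$. If $F$ were not $\tau$-semistable, its first
Harder--Narasimhan factor would be $S$ by Lemma \ref{lem:near}, contrary to the
order of the phases. So every such $F$ is $\tau$-semistable.

Since $\ext^1(T,S)\geq(\vs,\vt)\geq3$, we can choose a line
$L\subset\bP\Ext^1(T,S)$. It carries the universal extension
$\cO_L(1)\boxtimes S\to\cF\to\cO_L\boxtimes T$. The family $\cF^{\oplus m}$
defines a morphism $f:L\to M_\sigma(\vv)$, and \eqref{eq:theta} gives
\[
\deg f^*\theta_\sigma(z)=m\,(z,\vs)\qquad\text{for all }z\in\vv^\perp_\bR .
\]
This is non-zero for some $z$ because $\vs\notin\bQ\vv$, so $f(L)$ is a curve.
It vanishes for $z=y$, so $\theta_\sigma(y)$ is not ample.
\end{proof}

\section{The Global \bmm Map}\label{sec:global}

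It remains to assemble the results of Section \ref{sec:results}. Fix a generic
$\sigma$ with chamber $\cC$, and write $M=M_\sigma(\vv)$ and
$\theta=\theta_\sigma$. Moving $\sigma$ within $\cC$, we assume that it lies on
a sheet $\Sigma$, over the Weyl chamber $D$.

\subsection{Construction of the map}

\begin{lemma}\label{lem:cone}
We have $\bigcone(M)\cap\overline{\mov}(M)\subset\theta(\overline D)$.
Consequently $\amp(M)\subset\theta(D)$ and $w(\cC)\subset D$.
\end{lemma}

\begin{proof}
We use Corollary \ref{cor:all} throughout. Let $\theta(y)$ be big and in
$\overline{\mov}(M)$. By bigness, $y=\epsilon w_\sigma+e$ with $\epsilon>0$ and
$\theta(e)$ effective. Property (d) applies to both $w_\sigma$ and $y$, so
\[
(y,w_\sigma)=\epsilon w_\sigma^2+(e,w_\sigma)>0,\qquad
y^2=\epsilon(y,w_\sigma)+(y,e)>0 .
\]
Thus $y\in\pos$. By Proposition \ref{prop:divisor}, each facet of $D$ is
defined by a root $\vs$ with $\theta(\vs)$ effective. Then $(w_\sigma,\vs)\geq0$
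and $(y,\vs)\geq0$ by (d). Since $w_\sigma\in D$, we get $y\in\overline D$. The
last assertions follow because $\amp(M)$ is open and contains
$\theta(w(\cC))$.
\end{proof}

The lemma applies to every chamber. So for generic $\tau$, the map $w$ sends
the chamber of $\tau$ into a single Weyl chamber $D_\tau$. Let $g_\tau\in W$ be
the unique element with $g_\tau(D_\tau)=D$. The autoequivalence $\Phi$ of
Theorem \ref{thm:birational} takes a sheet over $D_\tau$ to a sheet over $D$,
so $\Phi^H=g_\tau$. The identification
\begin{equation}\label{eq:identify}
\Phi_*=\theta\circ g_\tau\circ\theta_\tau^{-1}:
\ns(M_\tau(\vv))_\bR\longrightarrow\ns(M)_\bR
\end{equation}
therefore depends only on the two chambers. These identifications are
compatible with composition.

Let $r:\pos\to\overline D$ send $y$ to the unique point of its $W$-orbit in
$\overline D$. It is continuous, being linear on each member of the locally
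finite closed cover $\{g\overline D\}_{g\in W}$. We define the
\emph{global \bmm map} by
\[
\ell:\stab(X)\to\ns(M)_\bR,\qquad \ell(\tau)=\theta(r(w_\tau)).
\]

\subsection{Birational models via the map}

\begin{theorem}\label{thm:main}
Suppose that $\vv$ is of O'Grady type and that $\sigma\in\stab(X)$ is generic,
with chamber $\cC$ and moduli space $M=M_\sigma(\vv)$.
\begin{enumerate}
\item The map $\ell$ is continuous. Under \eqref{eq:identify} it restricts to
the local \bmm map on every chamber and does not depend on $\sigma$. For
generic $\tau$, the birational model attached to $\ell(\tau)$ is
$M_\tau(\vv)$.
\item We have $\ell(\cC)=\amp(M)$.
\item We have $\ell(\stab(X))=\bigcone(M)\cap\mov(M)$. Any $K$-trivial
$\bQ$-factorial projective variety isomorphic to $M$ in codimension one is
$M_\tau(\vv)$ for some generic $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Continuity is clear from the definition. For generic $\tau$ we have
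$\ell(\tau)=\theta(g_\tau w_\tau)=\Phi_*\ell_\tau$. Generic points are dense,
so this property determines $\ell$, and $\ell$ does not depend on $\sigma$.
The class $\ell_\tau$ is ample and $\Phi_*$ is an isomorphism in codimension
one, so $M_\tau(\vv)$ is the ample model of $\ell(\tau)$.

(2) We know that $\ell(\cC)\subset\amp(M)$. By Lemma \ref{lem:cone}, the convex
set $\theta^{-1}(\amp(M))$ lies in $D$. Its preimage $\Sigma'$ in $\Sigma$ is
connected, contains $\sigma$, and is mapped onto $\amp(M)$ by $\ell$. By
Proposition \ref{prop:curve}, a point of $\Sigma'$ in the closure of $\cC$ is
generic, and so lies in $\cC$. Thus $\cC\cap\Sigma'$ is open and closed in
$\Sigma'$, and $\Sigma'\subset\cC$.

(3) By Proposition \ref{prop:slice}(2), the image of $\ell$ is
$\theta(\overline D)$. It contains $\bigcone(M)\cap\overline{\mov}(M)$ by
Lemma \ref{lem:cone}, and it consists of big classes by property (c). We must
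show that these classes are movable. As $\overline D$ is locally a rational
polyhedral cone, it is generated by its rational points. So consider a rational
class $\ell(\sigma_0)$, and choose a generic $\tau$ whose chamber has
$\sigma_0$ in its closure. By (1), $\ell(\sigma_0)$ corresponds to a nef and
big class on $M_\tau(\vv)$. By property (b) and the base point free theorem
\cite[Theorem 3.3]{KM98}, it is semiample there. Hence it is movable on $M$.

Finally, let $M'$ be a variety as in the statement. Its ample cone is a
non-empty open subset of $\bigcone(M)\cap\mov(M)=\theta(\overline D)$, so it
contains $\theta(y)$ for a very general $y\in D$. The point $\tau\in\Sigma$
over $y$ is generic, and $\theta(y)=\ell(\tau)$. The ample cones of $M'$ and
$M_\tau(\vv)$ therefore overlap, and they share an integral class. Both
varieties are the $\mathrm{Proj}$ of its section ring.
\end{proof}

\begin{remark}
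Across a wall, $g_\tau$ changes by a reflection if $w$ maps the wall into the
hyperplane of a root, and is unchanged otherwise. By
\cite[Theorem 5.3 and Lemma 7.1]{MZ16}, the local maps are glued there by the
same rule. So $\ell$ is the same map as that of Meachan and Zhang.
\end{remark}

\end{document}
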